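\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\fl}{fl}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CB}{\overline{\mathbb{C}}}
\newcommand{\n}{{\vec n}}

\begin{document}

\title[Strong asymptotics along general sequences]{Strong asymptotics of multi-level Hermite-Pad\'e polynomials along general sequences of multi-indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szeg\H{o} type asymptotics for the multi-level Hermite-Pad\'e polynomials of a Nikishin system are known when the multi-indices lie exactly on a ray and have non-increasing components. We remove both restrictions. Under Szeg\H{o}'s condition alone, the asymptotics hold uniformly in a cone which strictly contains the non-increasing multi-indices. Outside this cone the equilibrium supports may shrink, split in two, or collapse to a point, and we treat all three cases. If the logarithms of the densities belong to $L^q$, $q>2$, the result applies to almost every direction. For two measures it applies to every direction, including the marginal ones.
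\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The model for all results on strong asymptotics is Szeg\H{o}'s theorem \cite[Chap.~XII]{szego}, which we recall in the form that will be generalized. For a measure $\mu$ on $\RR$ we write $|\mu|$ for its mass, $\mu'$ for the density of its absolutely continuous part, and
\[
V^\mu(z)=\int\ln\frac1{|z-x|}\,d\mu(x),\qquad \widehat\mu(z)=\int\frac{d\mu(x)}{z-x}.
\]
If $E$ is a finite union of compact intervals, $\omega_E$ is its unit equilibrium measure, $g_E(z,t)$ is the Green function of $\CB\setminus E$ (extended by zero to $E$), and $H_E\phi$ is the solution of the Dirichlet problem in $\CB\setminus E$ with data $\phi\in L^1(\omega_E)$.

\begin{theorem}[G. Szeg\H{o}]
Let $\mu$ be a finite positive measure on $\Delta=[a,b]$ with $\ln\mu'\in L^1(\omega_\Delta)$, and let $Q_n$ be its monic orthogonal polynomials. Let $F$ be the outer function in $\CB\setminus\Delta$, and $c>0$ the constant, for which $F(\infty)=1$ and $|F|^2\mu'=c\,\omega_\Delta'$ a.e.\ on $\Delta$. Then
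\[
Q_n(z)\exp\Big(-n\int\ln(z-x)\,d\omega_\Delta(x)\Big)\to F(z),\qquad \Big(\frac4{b-a}\Big)^{2n}\int Q_n^2\,d\mu\to2c,
\]
the first limit being locally uniform in $\CB\setminus\Delta$.
\end{theorem}

For Nikishin systems, an analogue was proved by A.I. Aptekarev \cite{apt} for absolutely continuous measures and multi-indices $(n,\ldots,n)$. L.G. Gonz\'alez Ricardo and G. L\'opez Lagomasino \cite[Theorem 1.4]{GL} extended it to general Szeg\H{o} measures and to the multi-level polynomials introduced in \cite{LMS,lysov}. They require that $\n/|\n|$ be \emph{equal} to a fixed vector $\vec p$ with $p_1\geq\cdots\geq p_m$, and they point out that such a sequence may be translated by a fixed vector. To our knowledge this is the most general result available for Nikishin systems in the Szeg\H{o} class. (For the special case of Jacobi-Pi\~neiro weights, see \cite{KLS} and its references.) In contrast, logarithmic asymptotics are known along all ray sequences, by the work of V.G. Lysov \cite{lysov}.

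The purpose of this paper is to obtain strong asymptotics for general sequences of multi-indices. The closest work concerns Angelesco systems, for which Aptekarev, Denisov and Yattselev \cite{ADY} treated all non-marginal directions. We borrow from them the use of equilibrium measures that depend on $\n$ and the idea of a uniform Szeg\H{o} condition. Denisov and Yattselev \cite{DY} recently studied scalar varying weights whose equilibrium supports tend to an interval or to a point, extending a theorem of Totik \cite[Theorem 14.4]{totik}. Nikishin systems present a further difficulty: a support may consist of two intervals, and then the limit function must be replaced by one which oscillates with $\n$, as in Widom's theory \cite{widom}.

\subsection{Nikishin systems and multi-level Hermite-Pad\'e polynomials}
Let $m\geq2$ and let $\Delta_1,\ldots,\Delta_m$ be compact real intervals with $\Delta_j\cap\Delta_{j+1}=\varnothing$. Let $\sigma_j$ be a finite positive measure on $\Delta_j$ with infinite support. Put $s_{j,j}=\sigma_j$, $ds_{j,k}=\widehat s_{j+1,k}\,d\sigma_j$ for $j<k$, and $ds_{j,k}=\widehat s_{j-1,k}\,d\sigma_j$ for $j>k$. The measures $s_{1,1},\ldots,s_{1,m}$ form the Nikishin system generated by the $\sigma_j$. For $\n\in\ZZ_+^m\setminus\{\vec0\}$ set $\eta_{\n,j}=n_1+\cdots+n_j$, $\eta_{\n,0}=0$, and $|\n|=\eta_{\n,m}$.

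\begin{definition}
The multi-level Hermite-Pad\'e polynomials $a_{\n,0},\ldots,a_{\n,m}$ are determined as follows: $a_{\n,m}$ is monic of degree $|\n|$, the others have smaller degree, and
\[
\mathcal A_{\n,j}:=(-1)^ja_{\n,j}+\sum_{k=j+1}^m(-1)^ka_{\n,k}\widehat s_{j+1,k}=O(z^{-n_{j+1}-1}),\quad z\to\infty,\qquad j=0,\ldots,m-1.
\]
\end{definition}

They exist and are unique \cite[Theorem 1.1]{lysov}. Put $\mathcal A_{\n,m}=(-1)^ma_{\n,m}$. For $j\geq1$ the form $\mathcal A_{\n,j}$ has exactly $\eta_{\n,j}$ zeros on $\Delta_j$, and $Q_{\n,j}$ denotes the monic polynomial with these zeros. In particular, $Q_{\n,m}=a_{\n,m}$. Starting from $Q_{\n,0}=Q_{\n,m+1}=\widehat\nu_{\n,m+1}\equiv1$, define constants $\kappa_{\n,j}>0$ and probability measures $\nu_{\n,j}$, for $j=m,\ldots,1$, by
\begin{equation}\label{nu}
d\nu_{\n,j}=\kappa_{\n,j}^2\,Q_{\n,j}^2\,\frac{|\widehat\nu_{\n,j+1}|\,d\sigma_j}{|Q_{\n,j-1}Q_{\n,j+1}|}.
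\end{equation}
We use two algebraic facts from \cite[Subsection 2.1 and Lemma 2.2]{GL}. First,
\begin{equation}\label{orth}
\int x^kQ_{\n,j}\,\frac{|\widehat\nu_{\n,j+1}|\,d\sigma_j}{|Q_{\n,j-1}Q_{\n,j+1}|}=0,\qquad 0\leq k<\eta_{\n,j},\quad 1\leq j\leq m,
\end{equation}
and no other vector of monic polynomials of degrees $\eta_{\n,j}$ with zeros in $\Delta_j$ satisfies \eqref{nu}--\eqref{orth}. Second, with a sign that does not depend on $z$,
\begin{equation}\label{forms}
(\kappa_{\n,j+1}\cdots\kappa_{\n,m})^2\mathcal A_{\n,j}=\pm\,\widehat\nu_{\n,j+1}\,Q_{\n,j}/Q_{\n,j+1},\qquad 0\leq j\leq m-1.
\end{equation}
If $n_1=0$, then $Q_{\n,1}\equiv 1$ and \eqref{orth} is the problem for $\sigma_2,\ldots,\sigma_m$. We therefore assume that $n_1\geq1$.

\subsection{Statement of the main results}
Let $\Delta$ be a compact interval, $N>0$, and $\tau$ a finite positive measure with compact support in $\RR\setminus\Delta$. There is a unique measure $\lambda$ on $\Delta$ of mass $N$, with continuous potential, such that for some constant $w$
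\begin{equation}\label{equil}
W:=2V^\lambda-V^\tau-w\geq0\ \text{ on }\Delta,\qquad W=0\ \text{ on }E:=\supp\lambda;
\end{equation}
see \cite[Chap.~I]{ST}. We call it the equilibrium measure for $(\Delta,\tau,N)$, and we put $K=\{x\in\Delta:W(x)=0\}$.

By \cite[Chap.~5, \S4]{NS}, there is a unique vector $(\lambda_{\n,1},\ldots,\lambda_{\n,m})$ such that each $\lambda_{\n,j}$ is the equilibrium measure for $(\Delta_j,\tau_{\n,j},\eta_{\n,j})$, where
\[
\tau_{\n,j}=\lambda_{\n,j-1}+\lambda_{\n,j+1},\qquad\lambda_{\n,0}=\lambda_{\n,m+1}=0.
\]
The components of $\n$ need not be integers for this. Let $w_{\n,j}$, $W_{\n,j}$, $E_{\n,j}$, $K_{\n,j}$ be the corresponding objects. Our comparison functions are
\[
\Phi_{\n,j}(z)=\exp\int\ln(z-x)\,d\lambda_{\n,j}(x),\qquad z\in\CC\setminus\Delta_j.
\]

A sequence $\Lambda$ of multi-indices with $n_1+n_2\to\infty$ will be called \emph{directed} if the limits $r_j=\lim\eta_{\n,j}/\eta_{\n,j+1}$, $j<m$, and the weak$^*$ limits $\lambda_j=\lim\lambda_{\n,j}/\eta_{\n,j}$, $j\leq m$, exist. This can always be achieved by passing to a subsequence. Every ray sequence, $\n/|\n|\to\vec p$ and $|\n|\to\infty$, with $p_1>0$ is directed, by Lemma \ref{stab} and the uniqueness just mentioned. Set
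\[
J=\{m\}\cup\{j<m:r_j>0\}.
\]
We shall see that for $j\notin J$ the set $E_{\n,j}$ is eventually an interval, of length $|E_{\n,j}|\to0$, which collapses to the endpoint $e_j$ of $\Delta_j$ nearest to $\Delta_{j+1}$. For $j\in J$, $\lambda_j$ is the equilibrium measure for $(\Delta_j,\lim\tau_{\n,j}/\eta_{\n,j},1)$. We denote its sets by $E_j\subset K_j$; the support $E_j$ consists of one or two intervals. Our hypotheses are
\begin{gather}
K_j=E_j,\qquad j\in J,\label{R}\\
\lim_{\n\in\Lambda}\int|\ln\sigma_j'|\,d\omega_{E_{\n,j}}=\int|\ln\sigma_j'|\,d\omega_{E_j}<\infty,\qquad j\in J,\label{S1}\\
\lim_{\n\in\Lambda}|E_{\n,j}|\int|\ln\sigma_j'|\,d\omega_{E_{\n,j}}=0,\qquad j\notin J.\label{S2}
\end{gather}
If the supports do not move, for instance if $\n/|\n|$ is constant, then \eqref{S1} is just Szeg\H{o}'s condition on $E_j$.

It remains to describe the limit functions. Let $E$ consist of one or two intervals, and let $R$ be the monic polynomial with simple zeros at their endpoints. When there are two intervals, $E'$ denotes the left one and $(\alpha,\beta)$ the gap. We then write $\fl u=\frac1{2\pi}\oint\partial_{\mathbf n}u\,ds$ for the outward flux of a harmonic function through a contour that closely surrounds $E'$. Thus $\fl(-V^\rho)=\rho(E')$ for a measure $\rho$ on $E$.

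\begin{definition}\label{triple}
Let $\ln v\in L^1(\omega_E)$ and $\theta\in\RR/\ZZ$. If $E$ has two components, the Szeg\H{o}-Widom triple $(F,\nu,c)$ of $(E,v,\theta)$ is given by
\[
d\nu=\frac{|x-\zeta|\,dx}{\pi\sqrt{|R(x)|}}\ \text{ on }E,\qquad \ln|F|=U:=\frac12H_E\ln\frac{c\,\nu'}{v}-\iota\,g_E(\cdot,\zeta),
\]
where $\zeta\in[\alpha,\beta]$, $\iota\in\{0,1\}$ and $c>0$ are chosen so that $U(\infty)=0$ and $\fl U+\theta\equiv0\pmod1$. The function $F$ is holomorphic outside the convex hull of $E$, and $F(\infty)=1$. If $E$ is an interval, we take $\nu=\omega_E$ and $\iota=0$, and we omit, here and below, everything that involves $\zeta$, $\theta$ or the flux.
\end{definition}

The triple exists and is unique (Lemma \ref{SW}). The measure $\nu$ has mass one, and $\widehat\nu$ equals $(z-\zeta)/\sqrt R$ or $1/\sqrt R$. Given $\vec\theta\in(\RR/\ZZ)^m$, consider the system
\begin{equation}\label{system}
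(F_j,\nu_j,c_j)\ \text{ is the triple of }\ \Big(E_j,\ \frac{|\widehat\nu_{j+1}|\,\sigma_j'}{F_{j-1}F_{j+1}},\ \theta_j\Big),\qquad j\in J,
\end{equation}
where $F_0=F_{m+1}=\widehat\nu_{m+1}\equiv1$, and $F_j\equiv1$, $\nu_j=\delta_{e_j}$ for $j\notin J$. It has a unique solution by Theorem \ref{model} below. If $j\in J$ and $E_j$ has a gap, let $\theta_{\n,j}$ be the mass of $\lambda_{\n,j}$ to the left of the midpoint of that gap. Otherwise put $\theta_{\n,j}=0$.

\begin{theorem}\label{main}
Let $\Lambda$ be a directed sequence which satisfies \eqref{R}--\eqref{S2}. Then, along $\Lambda$, for $j=1,\ldots,m$,
\begin{equation}\label{asym}
Q_{\n,j}(z)=(1+o(1))\,\Phi_{\n,j}(z)\,F_j(z;\vec\theta_\n),\qquad\widehat\nu_{\n,j}(z)=(1+o(1))\,\widehat\nu_j(z;\vec\theta_\n),
\end{equation}
locally uniformly in $\CB\setminus\Delta_j$. Moreover,
\begin{equation}\label{kappa}
\kappa_{\n,j}^2=(1+o(1))\,\frac{e^{w_{\n,j}}}{2c_j(\vec\theta_\n)},\qquad j\in J.
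\end{equation}
\end{theorem}

If every $E_j$ is an interval, nothing depends on $\vec\theta_\n$ and we have true limits. The asymptotics of the forms follow by inserting \eqref{asym} in \eqref{forms}. Furthermore,
\[
a_{\n,j}=(1+o(1))\,\widehat s_{m,j+1}\,\Phi_{\n,m}\,F_m(\cdot\,;\vec\theta_\n)\quad\text{in }\CB\setminus\Delta_m,\qquad 0\leq j<m,
\]
whenever $a_{\n,j}/a_{\n,m}\to\widehat s_{m,j+1}$ there. This convergence is proved in \cite[Proposition 1.2]{lysov} for ray sequences when $\sigma_k'>0$ a.e.\ on each $\Delta_k$, and in \cite[Theorem 1.1]{GLM} when the differences $n_{k+1}-n_k$ are bounded above.

\begin{theorem}\label{model}
Suppose that $\ln\sigma_j'\in L^1(\omega_{E_j})$, $j\in J$. For every $\vec\theta$ the system \eqref{system} has exactly one solution, and this solution depends continuously on $\vec\theta$.
\end{theorem}

The next two statements show when the hypotheses hold. Let $d_j=\dist(\Delta_j,\Delta_{j-1}\cup\Delta_{j+1})$, with $\Delta_0=\varnothing$, and let $\gamma_j=\sqrt{d_j/(d_j+|\Delta_j|)}$.

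\begin{corollary}\label{cone}
Assume only Szeg\H{o}'s condition, $\ln\sigma_j'\in L^1(\omega_{\Delta_j})$ for all $j$. Then \eqref{asym} and \eqref{kappa} hold, with $J=\{1,\ldots,m\}$ and $E_j=\Delta_j$, as $|\n|\to\infty$ in an arbitrary manner within the cone
\begin{equation}\label{coneeq}
n_{j+1}-n_j\leq\gamma_j(\eta_{\n,j-1}+\eta_{\n,j+1}),\qquad j=1,\ldots,m-1.
\end{equation}
\end{corollary}

\begin{corollary}\label{generic}
Assume that $\ln\sigma_j'\in L^q(\Delta_j,dx)$ for all $j$ and some $q>2$.
\begin{itemize}
\item[(a)] If no $\Delta_j$ lies between $\Delta_{j-1}$ and $\Delta_{j+1}$, in particular if $m=2$, then \eqref{asym} and \eqref{kappa} hold along every directed sequence.
\item[(b)] For arbitrary intervals they hold along every ray sequence whose direction lies outside a closed subset of the simplex of directions. This subset has $(m-1)$-dimensional measure zero and depends only on the intervals.
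\end{itemize}
\end{corollary}

Corollary \ref{cone} already contains the main theorem of \cite{GL}. For the sequences considered there, and in the notation of that paper, $\Phi_{\n,j}=\Phi_j^{\eta_{\n,j}}$, $F_j=\mathsf G_j/\mathsf G_j(\infty)$ and $c_j=\pi\,\mathsf G_{j-1}(\infty)\mathsf G_{j+1}(\infty)/\mathsf G_j^2(\infty)$. (The factors $\mathsf G_{j\pm1}(\infty)$ do not appear in formula (1.13) of the arXiv version of \cite{GL}. They are needed, since multiplying $\sigma_1$ by a constant changes $\mathsf G_m(\infty)$ but not $\kappa_{\n,m}$.)

We make no claim when \eqref{R} fails, which means that a new component of a support is about to appear at an endpoint of $\Delta_j$. Nor do we determine $\kappa_{\n,j}$ for $j\notin J$.

\subsection{Outline of the paper}
Section 2 deals with a single varying measure. Subsections 2.1 and 2.2 describe the equilibrium measures and the Szeg\H{o}-Widom triples. In Subsection 2.3 we construct nearly extremal polynomials, and Subsection 2.4 contains the two scalar asymptotic results. Theorems \ref{model} and \ref{main} are proved in Subsections 3.1 and 3.2. As in \cite{apt,GL}, we locate a fixed point by a topological argument and identify it through the uniqueness in \eqref{orth}. The contraction estimates used there are replaced by an invariant set and a count of poles on a Riemann surface. The corollaries are proved in Subsection 3.3, and Subsection 3.4 shows that supports with two components do occur.

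\section{Auxiliary results}

In this section $\Delta=[a,b]$ is fixed, all the measures $\tau$, $\tau_n$ are supported on a fixed compact set $\Gamma\subset\RR\setminus\Delta$, and $C$ denotes positive constants independent of $n$.

\subsection{Some properties of the equilibrium measure}
We keep the notation of \eqref{equil} and put $Y=\widehat\lambda-\widehat\tau/2=-\partial_zW$.

\begin{lemma}\label{shape}
Assume that $e^{-V^\tau}$ is continuous in $\CC$.
\begin{itemize}
\item[(a)] $\Delta\setminus K$ is an interval or is empty, and $E$ is $K$ without its isolated points. Thus $E$ consists of one or two intervals, each containing an endpoint of $\Delta$. If $\supp\tau$ lies on one side of $\Delta$, then $K=E$ is an interval.
\item[(b)] If $0<d\leq\dist(\Delta,\supp\tau)$ and $|\tau|-2N\leq|\tau|\sqrt{d/(d+|\Delta|)}$, then $K=E=\Delta$.
\item[(c)] $A=RY^2$ is holomorphic in $\CC\setminus\supp\tau$, and $d\lambda=\pi^{-1}\sqrt{|A/R|}\,dx$ on $E$.
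\item[(d)] For $\beta\in(a,b)$ let $\phi(z)=\sqrt{(z-b)/(z-\beta)}$, $\phi(\infty)=1$, and $h(z)=\int\phi(t)(t-z)^{-1}d\tau(t)$. If $E=[\beta,b]$, then
\begin{equation}\label{soft}
2N=\int(1-\phi)\,d\tau,\qquad\lambda'=\frac h{2\pi|\phi|}\ \text{ on }(\beta,b),\qquad W'=-\frac h\phi\ \text{ on }[a,\beta).
\end{equation}
Conversely, if the first equality holds and $h>0$ on $\Delta$, then $E=[\beta,b]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $W$ is subharmonic off $E$, superharmonic off $\supp\tau$, and equal to $(|\tau|-2N)\ln|z|+O(1)$ near $\infty$. If $|\tau|\leq2N$, the maximum principle gives $W\leq0$, so $K=\Delta$. Otherwise the open set $O=\{W>0\}$ contains a punctured neighborhood of $\infty$. By the maximum principle it has no bounded component, so it is connected.

Let $x_1<x_2$ be real points of $O$ with $[x_1,x_2]\cap\supp\tau=\varnothing$. Since $O$ is symmetric, they can be joined in $O$ by a simple arc through the upper half-plane. This arc and its mirror image bound a domain in which $W$ is superharmonic, and hence $W>0$ on $[x_1,x_2]$. So $\Delta\setminus K$ is an interval. If $\supp\tau$ lies to the right of $\Delta$, we may take $x_1$ near $-\infty$, and we find that $K$ is an interval containing $b$. The other side is symmetric.

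The set $E$ has no isolated points, since $V^\lambda$ is finite. If $K\setminus E$ contained an interval, $W$ would be harmonic near it with $W=\partial_yW=0$ on it. Then $W$ would vanish off $\RR$, giving $2\lambda=\tau$, which is absurd.

(b) Consider the measure whose density with respect to $\omega_\Delta$ is
\begin{equation}\label{bal}
N+\frac12\int\Big(\frac{\sqrt{(t-a)(t-b)}}{|t-x|}-1\Big)d\tau(t).
\end{equation}
By the formula for balayage onto an interval \cite[Section II.4]{ST}, it has mass $N$ and gives equality in \eqref{equil} on all of $\Delta$. The quotient in \eqref{bal} is at least $\sqrt{d/(d+|\Delta|)}$, so this measure is positive and equals $\lambda$.

(c) Since $W=0$ on $E$, it extends harmonically by reflection across the interior of $E$ from either side. The same is true at an endpoint $e$, in the variable $\sqrt{z-e}$. Hence $Y_-=\overline{Y_+}=-Y_+$ on $E$ and $Y=O(|z-e|^{-1/2})$. So $RY^2$ is holomorphic on $E$, and the Stieltjes inversion formula gives the density.

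(d) Let $E=[\beta,b]$. If $Y^2$ had a pole at $\beta$, then $\lambda'\asymp(x-\beta)^{-1/2}$, so $W'=-2Y\to+\infty$ as $x\uparrow\beta$, contradicting $W\geq0$. Therefore $Y\phi-h/2$ has only removable singularities. It vanishes at $\infty$, so $Y=h/(2\phi)$, and \eqref{soft} follows. For the converse, $h/(2\phi)+\widehat\tau/2$ is holomorphic off $[\beta,b]$ and behaves like $N/z$ at $\infty$. It is the Cauchy transform of the positive density in \eqref{soft}. The corresponding $W$ is constant on $[\beta,b]$ and decreasing on $[a,\beta]$, so \eqref{equil} holds.
\end{proof}

Part (c) is a special case of a result of \cite{DKM}. From now on $\lambda_n$ is the equilibrium measure for $(\Delta,\tau_n,N_n)$, with associated $w_n$, $W_n$, $E_n$, $Y_n$, $R_n$, $A_n$.

\begin{lemma}\label{stab}
Let $\tau_n/N_n\to\tau$ weak$^*$, and let $\lambda$ be the equilibrium measure for $(\Delta,\tau,1)$. Then $\lambda_n/N_n\to\lambda$ weak$^*$ and $W_n/N_n\to W$ uniformly on $\Delta$.

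Suppose also that $e^{-V^{\tau_n}}$ and $e^{-V^\tau}$ are continuous and that $K=E$. Then $E_n\to E$ in the Hausdorff metric. Every subsequence has a further subsequence along which there are sets $Z_n=\{z_{n,1},\ldots,z_{n,s}\}\subset\Delta$, containing the endpoints of $E_n$, with these properties:
\begin{itemize}
\item[(i)] $z_{n,i}\to z_i\in E$, and $E^\circ:=E\setminus\{z_1,\ldots,z_s\}$ is open in $\RR$;
\item[(ii)] $\lambda_n'>0$ and $|\lambda_n''|\leq C\lambda_n'/\dist(\cdot,Z_n)$ on $E_n\setminus Z_n$;
\item[(iii)] each compact subset of $E^\circ$ eventually lies in $E_n$, and on it $\lambda_n'/N_n\to\lambda'>0$ in $C^1$.
\end{itemize}
\end{lemma}

\begin{proof}
The principle of domination \cite[Theorem II.3.2]{ST}, applied in both directions, gives
\[
\sup_\CC\big|(2V^{\lambda_n}-w_n)/N_n-(2V^\lambda-w)\big|\leq\max_\Delta|V^{\tau_n}/N_n-V^\tau|\to0.
\]
This proves the first assertion. It also shows that $E\subset\liminf E_n$ and $\limsup E_n\subset K$.

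Pass to a subsequence along which $R_n$ has fixed degree and converges. Then $A_n/N_n^2$ converges uniformly on a contour around $\Delta$, and hence inside it, to a function which is not identically zero. By Hurwitz's theorem, in a small neighborhood of $\Delta$ we have $A_n/N_n^2=B_n\prod_i(z-\xi_{n,i})$. Here the number of factors is fixed, the $\xi_{n,i}$ converge to points of $\Delta$, and $B_n$ converges to a zero-free function. Let $Z_n$ consist of the endpoints of $E_n$ and of the points of $\Delta$ nearest to those $\xi_{n,i}$ whose limits lie in $E$. The remaining $\xi_{n,i}$ stay away from $E_n$. Logarithmic differentiation of the density in Lemma \ref{shape}(c) gives (ii). A small interval centered at a point of $E^\circ$ eventually meets $E_n$ and contains none of its endpoints, so it lies in $E_n$, and hence in $E$. This and the formula for the density give (i) and (iii).
\end{proof}

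\subsection{Szeg\H{o}-Widom triples}
For every $t\in\CC$ one has
\begin{equation}\label{logid}
(H_E\ln|\cdot-t|)(z)=\ln|z-t|+g_E(z,t)-g_E(z,\infty).
\end{equation}
Hence the function $U$ of Definition \ref{triple} satisfies
\begin{equation}\label{U}
2U=\ln(c/\pi)+\ln|\widehat\nu|+g_E(\cdot,\infty)+(1-2\iota)g_E(\cdot,\zeta)-H_E\ln v.
\end{equation}

\begin{lemma}\label{SW}
Let $E\subset\Delta$ and $\ln v\in L^1(\omega_E)$. For each real $f\in C(\Delta)$ and each $\theta$, the triple of $(E,e^fv,\theta)$ exists and is unique. The constant $c$, and the functions $F$, $\widehat\nu$ in $\CB\setminus\Delta$, depend continuously on $(f,\theta)$. The functions
\[
\ln|F|+\tfrac12\big(H_Ef-(H_Ef)(\infty)\big)\quad\text{and}\quad\ln|\widehat\nu|
\]
are bounded on compact subsets of $\CC\setminus\Delta$, uniformly over all $f$ and $\theta$.
\end{lemma}

\begin{proof}
Only the case of two intervals needs comment. The flux of $g_E(\cdot,\zeta)$, $\alpha<\zeta<\beta$, is the harmonic measure of $E'$ at $\zeta$, namely
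\[
\varpi(\zeta)=\int_\zeta^\beta|R|^{-1/2}dx\Big/\int_\alpha^\beta|R|^{-1/2}dx.
\]
By \eqref{U}, the flux condition reads
\begin{equation}\label{inv}
(\tfrac12-\iota)\varpi(\zeta)\equiv\tfrac12\big(1-\omega_E(E')+\fl H_E(f+\ln v)\big)-\theta\pmod1.
\end{equation}
This is also correct for $\zeta=\alpha,\beta$, where the value of $\iota$ is irrelevant. With this identification the pairs $(\zeta,\iota)$ form a circle, and the left side of \eqref{inv} is a homeomorphism of this circle onto $\RR/\ZZ$. So $(\zeta,\iota)$ is determined and depends continuously on the data, and then $U(\infty)=0$ determines $c$. The remaining claims follow from \eqref{U} and the compactness of the circle.
\end{proof}

Let $\sigma$ be a finite positive measure on $\Delta$, let $N_n$ be positive integers, and let $f_n\in C(\Delta)$ be real. Put $\Phi_n(z)=\exp\int\ln(z-x)\,d\lambda_n(x)$ and
\begin{equation}\label{mu}
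d\mu_n=e^{f_n+V^{\tau_n}+w_n}d\sigma=e^{f_n-W_n}|\Phi_n|^{-2}d\sigma.
\end{equation}
Let $Q_n$ be the monic orthogonal polynomial of degree $N_n$ for $\mu_n$. We say that \emph{condition} (H) holds if
\begin{itemize}
\item all the assumptions of Lemma \ref{stab} are satisfied and $N_n\to\infty$;
\item $f_n\to f$ uniformly, and $\int|\ln\sigma'|\,d\omega_{E_n}\to\int|\ln\sigma'|\,d\omega_E<\infty$;
\item $\theta_n:=\lambda_n(E_n')\to\theta$ in $\RR/\ZZ$, in case $E$ has two components.
\end{itemize}
Under (H) we put $v_n=e^{f_n}\sigma'$ and $v=e^f\sigma'$. We write $(F_n,\nu_n,c_n)$ and $(F,\nu,c)$ for the triples of $(E_n,v_n,\theta_n)$ and $(E,v,\theta)$. The flux condition says precisely that $\Psi_n=F_n\Phi_n$ extends to a single-valued holomorphic function in $\CC\setminus E_n$. Let $\vartheta_n$ be the argument of its boundary values on $E_n$ from above.

To prove a limit relation under (H) it suffices to prove it along a subsequence of any given subsequence. We shall therefore always assume (i)--(iii) of Lemma \ref{stab}. We also use the following remark, proved by integrating by parts over subintervals: if $M_n'\geq N_n/C$ and $|M_n''|\leq CN_n$ on a compact interval $I$, and $\chi$ is bounded, $1$-periodic and of mean zero, then
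\begin{equation}\label{RL}
\chi(M_n)\to0\quad\text{weak$^*$ in }L^\infty(I).
\end{equation}

\begin{lemma}\label{conv}
Under {\rm(H)}, $c_n\to c$, $F_n\to F$ locally uniformly in $\CB\setminus\Delta$, $\nu_n'\to\nu'$ in $L^1(dx)$, and $e^{2i\vartheta_n}d\nu_n\to0$ weak$^*$.
\end{lemma}

\begin{proof}
For every $\varepsilon>0$, the set $E_n$ eventually lies in the $\varepsilon$-neighborhood of $E$ and contains all points of $E$ at distance at least $\varepsilon$ from the $z_i$. By monotonicity of Green functions, $g_{E_n}(\cdot,z)-g_E(\cdot,z)\to0$ uniformly on $\CB$ for each $z\notin E$. By reflection, the normal derivatives converge on $E^\circ$. So the densities of the harmonic measures at $z$ converge a.e.\ on $\RR$, and by Harnack's inequality they are at most $C_z\omega_{E_n}'$. The hypothesis on $\ln\sigma'$ and the generalized dominated convergence theorem now give
\begin{equation}\label{Hconv}
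H_{E_n}(\ln v_n)^\pm\to H_E(\ln v)^\pm
\end{equation}
pointwise in $\CB\setminus E$, and hence locally uniformly there.

If $E$ has two components, so does $E_n$, and \eqref{inv} shows that $(\zeta_n,\iota_n)\to(\zeta,\iota)$, up to the identification at the ends of the gap. If $E$ is an interval and $E_n$ is not, we may assume that the gap shrinks to a point of $E$, and then $g_{E_n}(z,\zeta_n)\to0$ for $z\notin E$. In all cases $\nu_n'\to\nu'$ a.e., and so in $L^1$ by Scheff\'e's lemma. Formula \eqref{U} gives $c_n\to c$ and $F_n\to F$.

In the upper half-plane, the functions in \eqref{Hconv} and the Green functions in \eqref{U} are Poisson integrals of their values on $\RR$. These values are non-negative and converge a.e., and the Poisson integrals converge at the point $i$. By Scheff\'e's lemma the values converge in $L^1(dx/(1+x^2))$. The same is evident for $\ln|\widehat\nu_n|$. Thus $U_n\to U$ in this space, and by Kolmogorov's theorem \cite[Chap.~4]{duren} the conjugate functions $\widetilde U_n$, normalized at $i$, converge in measure on $\Delta$. Since
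\[
\vartheta_n(x)=\pi\lambda_n((x,\infty))+\widetilde U_n(x)+\mathrm{const}_n,
\]
the last claim follows from \eqref{RL}, property (iii), and the $L^1$ convergence of $\nu_n'$.
\end{proof}

Kolmogorov's theorem is used for a similar purpose, on the unit circle, in \cite{DY}.

\subsection{Nearly extremal polynomials}
Placing zeros at the quantiles of a measure is a classical device; see \cite{totik}. We need only a crude bound near the singular points of the density, because it will be absorbed by a polynomial factor of fixed degree. This avoids any local analysis at moving endpoints or closing gaps. Let $\mathsf s(y)=\lfloor y+\frac12\rfloor-y$.

\begin{lemma}\label{disc}
Let $\varsigma$ be an absolutely continuous positive measure of integer mass on $\Delta$, with distribution function $M$, and let $Z\subset\Delta$ be finite and non-empty. Suppose that on each component of $\RR\setminus Z$ either $M'\equiv0$, or $M\in C^2$, $M'>0$ and $|M''|\leq C_0M'/\dist(\cdot,Z)$. Let $P$ be the monic polynomial of degree $|\varsigma|$ which vanishes at the jumps of $\lfloor M+\frac12\rfloor$. Then
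\begin{equation}\label{crude}
|P(x)|e^{V^\varsigma(x)}\leq C(C_0,\Delta)/\dist(x,Z),\qquad x\in\Delta\setminus Z.
\end{equation}
If $M\in C^2$, $M'>0$ and $|M''|\leq BM'$ on $[x-r,x+r]$, where $Br\leq1$, then, with an absolute constant in the error term,
\begin{equation}\label{fine}
|P(x)|e^{V^\varsigma(x)}=|2\cos\pi M(x)|\exp\Big(\int_{|t-x|>r}\frac{\mathsf s(M(t))}{x-t}\,dt+O\Big(Br+\frac1{rM'(x)}\Big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $P(x)\neq0$. Integration by parts gives
\[
\ln|P(x)|+V^\varsigma(x)=\mathrm{p.v.}\!\int_\Delta\frac{\mathsf s(M(t))}{x-t}\,dt.
\]
In the situation of \eqref{fine}, the mean value theorem yields
\[
\Big|\frac{M'(t)}{M(t)-M(x)}-\frac1{t-x}\Big|\leq 2B\quad(|t-x|\leq r),\qquad M(x\pm r)-M(x)=\pm Le^{O(Br)},
\]
where $L=rM'(x)$. Substitute $y=M(t)-y_0$, with $y_0=M(x)$. The part of the integral over $|t-x|<r$ becomes $I(L)+O(Br)$, where
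\[
I(L)=\int_0^L\frac{\mathsf s(y_0-y)-\mathsf s(y_0+y)}y\,dy.
\]
The Fourier series $\mathsf s(y)=\sum_{k\geq1}(-1)^k\sin(2\pi ky)/(\pi k)$ gives $I(\infty)=\ln|2\cos\pi y_0|$. Since $\mathsf s$ has a bounded primitive, $I(L)=I(\infty)+O(1/L)$. This proves \eqref{fine}.

Because $\mathsf s(y)+y$ is non-decreasing, we also have $I(L)\leq2L$. So $I(L)$ is bounded above by an absolute constant. Now take $r=\dist(x,Z)/(2C_0+2)$ and $B=1/r$. The integral over $|t-x|<r$ is bounded above if $M'(x)>0$, and it vanishes if $M'(x)=0$. The rest is at most $\ln(|\Delta|/r)$, since $|\mathsf s|\leq\frac12$. This proves \eqref{crude}.
\end{proof}

\begin{lemma}\label{upper}
Under {\rm(H)}, $\limsup\int Q_n^2\,d\mu_n\leq2c$.
\end{lemma}

\begin{proof}
Let $\Pi(z)=(z-\zeta)^\iota\prod_i(z-z_i)^2$, and define $\Pi_n$ in the same way with $z_{n,i}$ in place of $z_i$. Let $\sigma_s$ be the singular part of $\sigma$, and fix $\varepsilon>0$.

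\emph{Step 1.} We find a real density $\rho\in C_c^\infty(E^\circ)$ such that $G=|\Pi|e^{-V^\rho}$ satisfies
\begin{equation}\label{rho}
\int\rho=-\deg\Pi,\qquad\theta+\int_{E'}\rho\equiv0\pmod1,\qquad2\int_EG^2v\,dx+4\int_EG^2e^fd\sigma_s<2c+\varepsilon.
\end{equation}
Take any $\rho_0\in C_c^\infty(E^\circ)$ with $\int\rho_0=-\deg\Pi$, and let $U_0=\ln|\Pi|-V^{\rho_0}$. By \eqref{logid}, $U_0=H_EU_0-\iota g_E(\cdot,\zeta)$, and $U_0(\infty)=0$. So $U-U_0=H_E\psi$, where $\psi=\frac12\ln(c\nu'/v)-U_0$ on $E$. We have
\[
\int\psi\,d\omega_E=0,\qquad\fl H_E\psi+\int_{E'}\rho_0+\theta\equiv0\pmod1,\qquad\int_Ee^{2\psi+2U_0}v\,dx=c.
\]

There are real polynomials $\psi_k\to\psi$ in $L^1(\omega_E)$ such that
\[
\int_Ee^{2\psi_k+2U_0}v\,dx\to c,\qquad\int_Ee^{2\psi_k+2U_0+f}d\sigma_s\to0.
\]
Indeed, truncate $\psi$ at $\pm k$ and give it the value $-k$ on a Lebesgue null set carrying $\sigma_s$. These bounded Borel functions have the required properties by dominated convergence. Each of them is a bounded $(\omega_E+\sigma)$-a.e.\ limit of polynomials on $E$.

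Fix a polynomial $\chi$ with $\fl H_E\chi\neq0$, for example one close to the indicator of $E'$. Adding to $\psi_k$ multiples of $1$ and $\chi$ which tend to zero, we arrange that $\int\psi_k\,d\omega_E=0$ and $\fl H_E\psi_k=\fl H_E\psi$.

Fix a large $k$. The function $H_E\psi_k-\operatorname{Re}\psi_k$ vanishes on $E$. By reflection, as in Lemma \ref{shape}(c), the gradient of $H_E\psi_k$ is $O(|R|^{-1/2})$ near $E$. Green's formula then gives $H_E\psi_k=-V^{\rho_1}$, where $\rho_1\in L^{3/2}(E)$, $\int\rho_1=0$ and $\int_{E'}\rho_1=\fl H_E\psi$. So $\rho_0+\rho_1$ satisfies \eqref{rho}. Finally, approximate $\rho_1$ in $L^{3/2}$ by functions in $C_c^\infty(E^\circ)$ with the same integral over each component of $E$. By H\"older's inequality the potentials converge uniformly on $E$, and we obtain $\rho$.

\emph{Step 2.} By (ii) and (iii), for large $n$ the measure $\lambda_n+\rho\,dx$ is positive and satisfies the hypotheses of Lemma \ref{disc}, with $Z=Z_n$ and $C_0$ independent of $n$. Let $M_n$ be its distribution function, and let $P_n$ be $\Pi_n$ times the polynomial of that lemma. Then $P_n$ is monic of degree $N_n$, and \eqref{crude} gives
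\[
|P_n/\Phi_n|\leq C\dist(\cdot,Z_n)\quad\text{on }\Delta.
\]
Thus $e^{-W_n}|P_n/\Phi_n|^2$ is uniformly bounded on $\Delta$ and tends to zero at each $z_i$. It also tends to zero on $\Delta\setminus E$, where $W>0$.

Next, $\mathsf s(M_n)\to0$ weak$^*$ in $L^\infty(\Delta)$. On $E^\circ$ this is \eqref{RL}. At a point outside the convex hull of $E$, $M_n$ is eventually an integer. At a point of the gap of $E$, eventually $M_n=\theta_n+\int_{E'}\rho$, which tends to $0$ modulo $1$ by \eqref{rho}. Apply \eqref{fine} at $x\in E^\circ$, letting first $n\to\infty$ and then $r\to0$. We get
\[
|P_n(x)/\Phi_n(x)|^2-4G^2(x)\cos^2\pi M_n(x)\to0.
\]
By \eqref{mu}, bounded convergence and \eqref{RL},
\[
\limsup\int P_n^2\,d\mu_n\leq2\int_EG^2v\,dx+4\int_EG^2e^fd\sigma_s<2c+\varepsilon.
\]
Since $Q_n$ has the least norm among monic polynomials of degree $N_n$, the lemma follows.
\end{proof}

\subsection{Asymptotics for a single varying measure}

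\begin{lemma}\label{scalar}
Under {\rm(H)}, $Q_n/\Phi_n\to F$ locally uniformly in $\CB\setminus\Delta$, and $Q_n^2\,d\mu_n\to2c\,d\nu$ weak$^*$.
\end{lemma}

\begin{proof}
We adapt Widom's $L^2$ argument \cite{widom}. The function $\Xi=\widehat\nu_nQ_n/\Psi_n$ is holomorphic in $\CB\setminus E_n$, since $\widehat\nu_n$ cancels the possible zero of $\Psi_n$, and it vanishes at $\infty$. For fixed $n$, \eqref{U}, \eqref{logid} and Jensen's inequality show that near $E_n$ the function $|R_n\Xi^2|$ is bounded by a multiple of $H_{E_n}(v_n|R_n|^{1/2})$. The latter is finite because $v_n\in L^1(dx)$. So $\sqrt{R_n}\,\Xi$ is of Hardy class $H^2$ near each component of $E_n$, and $\Xi$ is the Cauchy integral of its boundary values \cite[Chap.~10]{duren}. Put $y_n=Q_n/|\Psi_n|$ on $E_n$. Since $(\widehat\nu_n)_\pm=\mp i\pi\nu_n'$, we obtain
\begin{equation}\label{cauchy}
\widehat\nu_n(z)\frac{Q_n(z)}{\Psi_n(z)}=\int\frac{y_n\cos\vartheta_n}{z-x}\,d\nu_n(x).
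\end{equation}
Letting $z\to\infty$ gives $\int y_n\cos\vartheta_n\,d\nu_n=1$.

On $E_n$ we have $|F_n|^2v_n=c_n\nu_n'$ a.e. Hence $Q_n^2\,d\mu_n=c_n(y_n^2\,d\nu_n+d\xi_n)$, where $\xi_n\geq0$ accounts for $\sigma_s$ and for $\Delta\setminus E_n$. By Lemma \ref{conv}, $2\cos^2\vartheta_n\,d\nu_n\to d\nu$ weak$^*$. Therefore
\[
\int(y_n-2\cos\vartheta_n)^2d\nu_n+|\xi_n|=\frac1{c_n}\int Q_n^2\,d\mu_n-2+o(1),
\]
and by Lemma \ref{upper} both terms on the left tend to zero. It follows that $y_n^2\,d\nu_n\to2\,d\nu$ and $y_n\cos\vartheta_n\,d\nu_n\to d\nu$ weak$^*$. The first limit gives the statement about $Q_n^2\,d\mu_n$. The second one and \eqref{cauchy} give $Q_n/\Psi_n\to1$, and we know that $F_n\to F$.
\end{proof}

\begin{lemma}\label{collapse}
Let $\tau_n=\tau_n^++\tau_n^-$ be a sum of positive measures, where $\tau_n^+$ is supported to the right of $\Delta$, $|\tau_n^-|\leq N_n$, and $N_n/|\tau_n^+|\to0$. Then, for large $n$, $E_n=[b-l_n,b]$ with $l_n\asymp N_n/|\tau_n^+|$. If in addition the $f_n$ are uniformly bounded and $l_n\int|\ln\sigma'|\,d\omega_{E_n}\to0$, then $Q_n/\Phi_n\to1$ locally uniformly in $\CB\setminus\Delta$, and $Q_n^2\,d\mu_n/\int Q_n^2\,d\mu_n\to\delta_b$ weak$^*$.
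\end{lemma}

\begin{proof}
We drop the index $n$ and put $T=|\tau^+|$. In Lemma \ref{shape}(d) take $\beta=b-l$. Then $1-\phi(t)=l/(2(t-b))+O(l^2)$ on $\Gamma$, so $\int(1-\phi)\,d\tau\asymp lT$ for small $l$. Hence the first equation in \eqref{soft} has a solution $l\asymp N/T$. For this solution $h\asymp T$ and $|h'|\leq CT$ on $\Delta$. Thus $E=[b-l,b]$, and \eqref{soft} gives
\[
\lambda\leq CN\omega_E,\qquad V^\lambda\leq CN\ln(1/l)\ \text{ on }\Delta,\qquad W(x)\geq T(b-x)/C\ \text{ on }[a,b-2l].
\]
Put $B=\ln(1/l)+\int|\ln\sigma'|\,d\omega_E$. Then $lB\to0$, and $B/T\leq ClB\to0$.

If $N\geq3$, apply \eqref{crude} to $(1-2/N)\lambda$ with $Z=\{\beta,b\}$, and multiply the resulting polynomial by $(z-\beta)(z-b)$. If $N\leq2$, take $(z-b)^N$. In both cases we get a monic $P$ of degree $N$ with $|P/\Phi|\leq l^{-C}$ on $\Delta$. Hence
\begin{equation}\label{normB}
\int Q^2\,d\mu\leq e^{CB}.
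\end{equation}

Let $p$ be a real polynomial of degree at most $N$ with $\int_Ep^2d\mu=1$. Since $\ln^+t\leq t$,
\[
\int\ln^+|p/\Phi|^2\,d\omega_E\leq1+\int\ln^+\frac{\omega_E'}{e^f\sigma'}\,d\omega_E\leq CB.
\]
The function $\ln|p/\Phi|$ is subharmonic and bounded above in $\CB\setminus E$. For $|z-b|\geq2l$, the harmonic measure at $z$ is at most $3\omega_E$. So, without the normalization of $p$,
\begin{equation}\label{BW}
|p(z)/\Phi(z)|^2\leq e^{CB}\int_Ep^2d\mu,\qquad|z-b|\geq2l.
\end{equation}
In view of the bound for $W$, this gives
\begin{equation}\label{tail}
\int_{x\leq b-t}p^2d\mu\leq e^{CB-Tt/C}\int_Ep^2d\mu,\qquad t\geq2l.
\end{equation}
Taking $p=Q$ and $t$ fixed, we obtain the convergence to $\delta_b$.

Let $x_1$ be the smallest zero of $Q$, and suppose that $x_1<b-2l$. For $p=Q/(x-x_1)$, orthogonality gives $\int(x-x_1)p^2d\mu=0$. Hence $l\int_Ep^2d\mu\leq|\Delta|\int_{x\leq x_1}p^2d\mu$, and \eqref{tail} yields $b-x_1\leq CB/T$. So in all cases $E$ and the zeros of $Q$ lie within distance $d=Cl(1+B/N)$ of $b$, and $d\to0$.

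The function $u=\ln|Q/\Phi|$ is harmonic for $|z-b|\geq2d$ and vanishes at $\infty$. In that region $u\leq N\ln3$ trivially, and $u\leq CB$ by \eqref{normB} and \eqref{BW}. Harnack's inequality now gives, for $|z-b|\geq4d$,
\[
|u(z)|\leq\frac{Cd\min(B,N)}{|z-b|}\leq\frac{ClB}{|z-b|}\to0.\qedhere
\]
\end{proof}

For supports that tend to one interval or to a point, results of the same kind as Lemmas \ref{scalar} and \ref{collapse} are proved in \cite{ADY,DY}, starting from reciprocal polynomial weights. We claim no priority for these scalar cases. The direct proofs above also cover two intervals and give the limit of $Q_n^2\,d\mu_n$, both of which \eqref{orth} requires.

\section{Proof of main results}

Let $\Lambda$ be directed. For $j\notin J$, Lemma \ref{collapse} or its mirror image applies with $\tau^\pm=\lambda_{\n,j\pm1}$, and it gives $\lambda_j=\delta_{e_j}$. For $j\in J$ we have $\eta_{\n,j}\to\infty$, and $\tau_{\n,j}/\eta_{\n,j}$ tends to a non-negative combination $\tau_j$ of $\lambda_{j-1}$ and $\lambda_{j+1}$. By Lemma \ref{stab}, $\lambda_j$ is the equilibrium measure for $(\Delta_j,\tau_j,1)$. Each $\lambda_k$ is thus a point mass or has a continuous potential. So $e^{-V^{\tau_j}}$ is continuous and Lemma \ref{shape} applies. This justifies the description of the supports given in the introduction.

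\subsection{Proof of Theorem \ref{model}}
Let $X=C(\Delta_1)\times\cdots\times C(\Delta_m)$, with real-valued functions. For $\vec f\in X$ and $j\in J$ let $(F_j,\nu_j,c_j)$ be the triple of $(E_j,e^{f_j}\sigma_j',\theta_j)$. For the other indices use the conventions that follow \eqref{system}. Define
\[
(\mathcal T_{\vec\theta}\vec f)_j=\ln|\widehat\nu_{j+1}|-\ln|F_{j-1}F_{j+1}|\quad\text{on }\Delta_j,\qquad j=1,\ldots,m.
\]
The solutions of \eqref{system} correspond to the fixed points of $\mathcal T_{\vec\theta}$. By Lemma \ref{SW}, $\mathcal T_{\vec\theta}\vec f$ is jointly continuous in $(\vec f,\vec\theta)$, with values in $\prod C^1(\Delta_j)$.

\emph{Existence.} Write $\osc=\max-\min$ and $f_0=f_{m+1}=0$. Lemma \ref{SW} and the maximum principle give a constant $C_1$, independent of $\vec f$ and $\vec\theta$, such that
\[
\osc(\mathcal T_{\vec\theta}\vec f)_j\leq\tfrac12(\osc f_{j-1}+\osc f_{j+1})+C_1.
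\]
The numbers $\varrho_j=(C_1+1)j(m+1-j)$ satisfy $\frac12(\varrho_{j-1}+\varrho_{j+1})+C_1=\varrho_j-1$. Suppose that $\osc f_j\leq\varrho_j$ for all $j$. Then $(\mathcal T_{\vec\theta}\vec f)_j$ is the restriction of a harmonic function which is uniformly bounded near $\Delta_j$, again by Lemma \ref{SW}. So, for a constant $L$,
\begin{equation}\label{margin}
\osc(\mathcal T_{\vec\theta}\vec f)_j\leq\varrho_j-1,\qquad\|(\mathcal T_{\vec\theta}\vec f)_j\|_{\rm Lip}\leq L-1,
\end{equation}
where $\|\cdot\|_{\rm Lip}$ is the sum of the uniform norm and the Lipschitz constant. The set
\[
\mathcal K=\{\vec f\in X:\ \osc f_j\leq\varrho_j,\ \|f_j\|_{\rm Lip}\leq L,\ j=1,\ldots,m\}
\]
is non-empty, convex and compact, and $\mathcal T_{\vec\theta}$ maps it into itself. Schauder's theorem provides a fixed point in $\mathcal K$.

\emph{Uniqueness.} Take two solutions of \eqref{system}, the second marked with tildes. Let $\{k,\ldots,k'\}$ be a maximal block of consecutive elements of $J$. For $j$ in the block, $U_j-\tilde U_j$ has integer flux, so $q_j=F_j/\tilde F_j$ extends to a meromorphic function in $\CB\setminus E_j$. Put $\ell_j=\widehat\nu_j/\widehat{\tilde\nu}_j$, which equals $(z-\zeta_j)/(z-\tilde\zeta_j)$ or $1$. By our conventions $q_{k-1}=q_{k'+1}=\ell_{k'+1}\equiv1$. All these functions are symmetric with respect to $\RR$ and equal $1$ at $\infty$.

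When the two formulas \eqref{U} are subtracted, $\sigma_j'$ cancels, and we get
\begin{equation}\label{div}
2\ln|q_j|=\ln|\ell_j|+D_j+u_j,\qquad D_j=(1-2\iota_j)g_{E_j}(\cdot,\zeta_j)-(1-2\tilde\iota_j)g_{E_j}(\cdot,\tilde\zeta_j),
\end{equation}
where $u_j$ is continuous on $\CB$. On the interior of $E_j$,
\[
|q_j|^2=\frac{c_j}{\tilde c_j}\,\frac{\ell_j\,q_{j-1}q_{j+1}}{\ell_{j+1}}.
\]
The right side is positive and real analytic there. By reflection $q_j$ continues analytically from both sides, and $q_{j+}q_{j-}$ equals this right side.

Glue the sheets $\CB\setminus E_k$, $\CB\setminus(E_k\cup E_{k+1})$, \ldots, $\CB\setminus E_{k'}$, numbered $k-1,\ldots,k'$, so that sheets $j-1$ and $j$ are joined crosswise along $E_j$. This gives a compact connected Riemann surface. On sheet $j$ put
\[
\mathcal B=t_j\,q_j\,\ell_{j+1}/q_{j+1},\qquad\text{where }t_{k'}=1,\quad t_{j-1}=t_jc_j/\tilde c_j.
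\]
The boundary relation shows that $\mathcal B$ continues across the cuts. Near $\Delta_j$, \eqref{div} gives $2\ln|\mathcal B|=\ln|\ell_j|\pm D_j+O(1)$, with the plus sign on sheet $j$ and the minus sign on sheet $j-1$. Hence $\mathcal B$ is meromorphic on the surface. For each $E_j$ with a gap, it has one simple zero over $\zeta_j$ and one simple pole over $\tilde\zeta_j$, unless these cancel. It has no other zeros or poles.

The two copies of the closed gap of $E_j$ on sheets $j-1$ and $j$ form a closed analytic curve, which contains this zero and this pole. These curves are pairwise disjoint, and $\mathcal B$ is real on them. On a curve that carries a simple pole, $\mathcal B$ takes every real value. Suppose that $\mathcal B$ has $d\geq1$ poles. It then takes the value $1$ on $d$ of the curves, and also at infinity on sheet $k'$. This is impossible for a function of degree $d$. So $\mathcal B\equiv1$. It follows that $\zeta_j=\tilde\zeta_j$ and $\ell_j\equiv1$. Descending from $j=k'$, we get $q_j\equiv1$, and then $c_j=\tilde c_j$.

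Finally, the fixed point is unique and lies in the compact set $\mathcal K$, and $\mathcal T$ is jointly continuous. Therefore the fixed point is continuous in $\vec\theta$, and by Lemma \ref{SW} so is the solution. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}}
For $\vec f\in X$ let $P_j$ be the monic orthogonal polynomial of degree $\eta_{\n,j}$ for
\[
d\mu_j=\exp\big(f_j+V^{\tau_{\n,j}}+w_{\n,j}\big)\,d\sigma_j,
\]
and let $\pi_j$ be the probability measure proportional to $P_j^2\,d\mu_j$. Define a continuous map $\mathcal T_\n:X\to X$ by
\[
(\mathcal T_\n\vec f)_j=\ln|\widehat\pi_{j+1}|-\ln\Big|\frac{P_{j-1}}{\Phi_{\n,j-1}}\Big|-\ln\Big|\frac{P_{j+1}}{\Phi_{\n,j+1}}\Big|\quad\text{on }\Delta_j,
\]
where terms with index $0$ or $m+1$ are omitted.

Suppose that $\vec f_\n\to\vec f$ in $\mathcal K$ and $\vec\theta_\n\to\vec\theta$ along a subsequence of $\Lambda$. By \eqref{R} and \eqref{S1}, condition (H) holds for each $j\in J$. By \eqref{S2}, Lemma \ref{collapse} applies for each $j\notin J$. Lemmas \ref{scalar} and \ref{collapse} therefore give
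\begin{equation}\label{Tconv}
\mathcal T_\n\vec f_\n\to\mathcal T_{\vec\theta}\vec f\quad\text{in }\prod C^1(\Delta_j).
\end{equation}
Since $\mathcal K\times(\RR/\ZZ)^m$ is compact, it follows that $\mathcal T_\n-\mathcal T_{\vec\theta_\n}\to0$ along $\Lambda$ in the $C^1$ norm, uniformly on $\mathcal K$. In view of \eqref{margin}, $\mathcal T_\n$ maps $\mathcal K$ into itself for all but finitely many $\n\in\Lambda$. By Schauder's theorem it has a fixed point $\vec f_\n\in\mathcal K$.

At this fixed point $d\mu_j=e^{w_{\n,j}}|\widehat\pi_{j+1}|\,d\sigma_j/|P_{j-1}P_{j+1}|$. So the $P_j$ satisfy \eqref{nu}--\eqref{orth}, and by uniqueness
\[
P_j=Q_{\n,j},\qquad\pi_j=\nu_{\n,j},\qquad\int P_j^2\,d\mu_j=e^{w_{\n,j}}\kappa_{\n,j}^{-2}.
\]
Every subsequence of $\Lambda$ has a further subsequence along which $\vec f_\n\to\vec f$ and $\vec\theta_\n\to\vec\theta$. By \eqref{Tconv}, $\vec f$ is the fixed point of $\mathcal T_{\vec\theta}$. Along this subsequence, Lemmas \ref{scalar} and \ref{collapse} give
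\[
Q_{\n,j}/\Phi_{\n,j}\to F_j(\cdot\,;\vec\theta),\qquad\nu_{\n,j}\to\nu_j(\cdot\,;\vec\theta),
\]
and $e^{w_{\n,j}}\kappa_{\n,j}^{-2}\to2c_j(\vec\theta)$ for $j\in J$. By the continuity in Theorem \ref{model} we may replace $\vec\theta$ by $\vec\theta_\n$. This proves \eqref{asym} and \eqref{kappa}. \hfill$\Box$

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cone}]
Condition \eqref{coneeq} says that $|\tau_{\n,j}|-2\eta_{\n,j}\leq\gamma_j|\tau_{\n,j}|$, and for $j=m$ the left side is always negative. In particular $(1-\gamma_j)\eta_{\n,j+1}\leq2\eta_{\n,j}$, so $n_1\asymp|\n|$. Every sequence tending to infinity in the cone thus has a directed subsequence, and $J=\{1,\ldots,m\}$ for it. Lemma \ref{shape}(b), applied to each $\n$ and to the limit, gives $E_{\n,j}=E_j=K_j=\Delta_j$. So Theorem \ref{main} applies, and the limits do not depend on the subsequence.
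\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
Let $q'<2$ be the exponent conjugate to $q$; we may assume that $q<\infty$. For an interval $I$ we have $\|\omega_I'\|_{q'}=C|I|^{-1/q}$, so \eqref{S2} follows from H\"older's inequality. Let $j\in J$, and suppose that $K_j=E_j$ and that the components of $E_{\n,j}$ have lengths bounded below. On each component $I$ we have $\omega_{E_{\n,j}}'\leq\omega_I'$, so these densities are bounded in $L^{q'}$. They converge a.e.\ to $\omega_{E_j}'$, as shown at the start of the proof of Lemma \ref{conv}. Hence they converge weakly in $L^{q'}$, and \eqref{S1} holds. Part (a) now follows from the last assertion of Lemma \ref{shape}(a).

For (b) we use a vector version of the monotonicity argument of Buyarov and Rakhmanov \cite{BR}, which served to prove generic regularity in the scalar case in \cite{KM}. Let $\mathcal C=(0,\infty)^m$ and $\mathcal V=\{\vec v:v_1>\cdots>v_m>0\}$. We claim that
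\begin{equation}\label{mono}
K_{\vec p,j}\subset E_{\vec p+\vec v,j},\qquad\vec p\in\mathcal C,\quad\vec v\in\mathcal V.
\end{equation}
Among measures $\xi_j$ on $\Delta_j$ of mass $v_1+\cdots+v_j$, with $\xi_0=\xi_{m+1}=0$, minimize the lower semicontinuous functional
\[
\sum_j\int\big(V^{\xi_j}-V^{\xi_{j+1}}+W_{\vec p,j}\big)\,d\xi_j.
\]
Each component of a minimizer is an equilibrium measure in a continuous external field. So its potential is continuous, and for a suitable constant the function $X_j=2V^{\xi_j}-V^{\xi_{j-1}}-V^{\xi_{j+1}}-\mathrm{const}$ satisfies $W_{\vec p,j}+X_j\geq0$ on $\Delta_j$, with equality on $\supp\xi_j$.

Thus $X_j\leq0$ on $\supp\xi_j$. Off this set $X_j$ is subharmonic and non-constant, and it is bounded above because $|\xi_{j-1}|+|\xi_{j+1}|\leq2|\xi_j|$. So $X_j<0$ there. But $X_j\geq0$ on $K_{\vec p,j}$, whence $K_{\vec p,j}\subset\supp\xi_j$. Consequently the measures $\lambda_{\vec p,j}+\xi_j$ satisfy the equilibrium conditions for $\vec p+\vec v$, and \eqref{mono} follows.

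For an endpoint $e$ of $\Delta_j$ consider the cone $\mathcal U=\{\vec p\in\mathcal C:e\in K_{\vec p,j}\}$. By \eqref{mono} and the openness of $\mathcal V$, the set $\overline{\mathcal U}+\mathcal V$ lies in the interior of $\mathcal U$. Hence $\partial\mathcal U$ meets each line parallel to a fixed $\vec v\in\mathcal V$ at most once, and it has measure zero. The union of $\partial\mathcal C$ and the $2m$ sets $\partial\mathcal U$ is a closed cone of measure zero. Its intersection with the simplex is our exceptional set.

Let $\vec p$ be a direction outside this set, and fix $j$ and $e$. If $\vec p$ is exterior to $\mathcal U$, then $e\notin K_{\vec p\,',j}$ for all $\vec p\,'$ near $\vec p$. Otherwise $\vec p-2\vec v\in\mathcal U$ for some small $\vec v\in\mathcal V$, and \eqref{mono} gives $e\in E_{\vec p-\vec v,j}\subset E_{\vec p\,',j}$ for all $\vec p\,'$ near $\vec p$. In this case all these supports contain a fixed interval adjacent to $e$. By Lemma \ref{shape}(a), every component of $K_{\vec p\,',j}$ contains an endpoint of $\Delta_j$. So along any ray sequence with direction $\vec p$, condition \eqref{R} holds and the components of $E_{\n,j}$ have lengths bounded below. The first paragraph now gives \eqref{S1}.
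\end{proof}

\subsection{A support with two components}
Let $m=3$, $\Delta_1=[-2\varepsilon,-\varepsilon]$ with $\varepsilon=e^{-21}$, $\Delta_2=[0,1]$, and $\Delta_3=[2,3]$. Take $\n=n(1,0,19)$. After division by $n$ the three masses are $1$, $1$ and $20$. We show that $E_2$ is not an interval. By Lemma \ref{shape}(a), there are three cases to exclude.

If $E_2=[0,1]$, the density is \eqref{bal} with $N=1$. At $x=1/4$ the quotient in \eqref{bal} is less than $1$ on $\Delta_1$ and less than $0.9$ on $\Delta_3$. So the density would be negative there.

If $E_2=[0,\alpha]$ with $\alpha<1$, the mirror image of \eqref{soft} gives $2=\int(1-\sqrt{t/(t-\alpha)})\,d\tau(t)$. But the integrand is negative on $\Delta_3$ and less than $1$ on $\Delta_1$.

If $E_2=[\beta,1]$ with $\beta>0$, then by \eqref{soft}
\[
W(0)=\int_0^\beta h(x)\sqrt{\frac{\beta-x}{1-x}}\,dx,\qquad h(x)\leq20-\frac1{x+2\varepsilon}.
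\]
The primitive $20y-\ln(1+y/(2\varepsilon))$ of this majorant is convex, vanishes at $0$ and is negative at $1$. It is therefore negative on $(0,1]$. Since the square root is decreasing, integration by parts gives $W(0)<0$, which contradicts \eqref{equil}.

Thus $E_2$ has two components, and \eqref{R} holds by Lemma \ref{shape}(a). Theorem \ref{main} applies to this sequence as soon as each $\sigma_j$ satisfies Szeg\H{o}'s condition on $E_j$.

\end{document}
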